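# Quantum deformations of the KdV hierarchies of exceptional type

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each exceptional simple Lie algebra $\mathfrak g$ we construct an explicit infinite family of commuting hamiltonians in the deformed $\mathcal W$-algebra $\mathcal W_{q,t}(\mathfrak g)$ extended by one boson. They are local integrals of motion of the deformed quantum affine Toda theory. Together with the known results in classical types, this gives a quantum deformed KdV hierarchy for every simple Lie algebra. We also prove that any two integrals of motion commute, under a regularity assumption in the parameters.

## 1. Introduction.

The hamiltonians of the KdV hierarchy of a simple Lie algebra $\mathfrak g$ are the local functionals annihilated by the screening operators attached to the nodes of the affine Dynkin diagram [FF]. E. Frenkel [F] found a $q$-deformation of this picture for $\mathfrak{sl}_N$ and asked for its extension to other Lie algebras. He also proposed to define quantum integrals of motion by means of the deformed screening operators, and expected them to commute.

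The algebras $\mathcal W_{q,t}(\mathfrak g)$ were then defined for all $\mathfrak g$ by Frenkel and Reshetikhin [FR]. Commuting local integrals of motion were constructed in type $A$ in [FKSW, KS] and in types $B,C,D$ in [FJMV]; see [JK] for recent work in type $D$. These constructions use an auxiliary boson and the explicit field of the vector representation. To our knowledge, no such family was known for any exceptional Lie algebra.

Here we construct one for $G_2,F_4,E_6,E_7,E_8$. Let $h,h^\vee,r$ be the Coxeter, dual Coxeter and lacing numbers, and put
$$p=q^{rh^\vee/3}\,t^{h/3}.$$
We write down a field $T(z)$ whose weights are those of the adjoint representation. It commutes with the finite screening operators, and with the affine one up to a total $p$-difference. The hamiltonians are
$$I_n=\oint T(z_1)\cdots T(z_n)\prod_{a<b}K(z_b/z_a),\qquad n=1,2,\dots,$$
where $K$ is the elliptic kernel of [FKSW] with nome $p$. For this nome, in all five cases, the zeros of $K$ remove the poles which distinguish $T(z)T(w)$ from its analogue in type $A$.

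We prove that the $I_n$ commute with all screening operators (Theorem 1) and with each other (Theorem 2), and that they give infinitely many algebraically independent hamiltonians (Theorem 3). Theorem 2 applies to arbitrary integrals of motion, for any $\mathfrak g$ of rank at least two. We do not prove that the $I_n$ generate all integrals of motion, and we do not compute their spectrum.

Several ideas come from earlier work. The blocks of Sect. 2 are the rank one $qq$-characters of [N, KP]. Fundamental fields were computed in various cases in [FR, BP, A], including $G_2$ in [BP]. Periodic sums of monomials occur in the level zero crystals of [HN]. Our bound on poles adapts the right-negativity argument of [FM]. The use of reflection operators follows [MO, LV], and the specializations in Sect. 7 are in the spirit of [FHHSY].

Sect. 2 contains the definitions. We construct $T(z)$ in Sect. 3 and the hamiltonians in Sect. 4. The three theorems are proved in Sects. 5–7.

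## 2. The deformed screening operators.

### 2.1. The Heisenberg algebra.

Let $\mathfrak g$ be simple of rank at least two, with simple roots $\alpha_i$, $i\in I$, highest root $\theta$ and root lattice $Q$. Put $\alpha_0=-\theta$, $\hat I=I\cup\{0\}$ and $c_{ij}=-\langle\alpha_j,\alpha_i^\vee\rangle$. Let $d_i=r$ for long $\alpha_i$ and $d_i=1$ for short $\alpha_i$. Set $q_i=q^{d_i}$, $s_i=q_it$ and
$$\zeta_i(y)=\frac{(1-q_i^2y)(1-t^2y)}{(1-y)(1-s_i^2y)}=\zeta_i(s_i^{-2}y^{-1}).\tag{2.1}$$
Unless stated otherwise, $q$ and $t$ are generic and of modulus less than $1$. Our $t$ is the $t^{-1}$ of [FR].

Let $C_{ii}=s_i+s_i^{-1}$ and $C_{ij}=-(q^{c_{ij}}-q^{-c_{ij}})/(q-q^{-1})$ for $i\ne j$. The Heisenberg algebra has generators $y_i[n]$, $i\in\hat I$, $n\neq0$. With $a_j[n]=\sum_iC_{ij}(q^n,t^n)y_i[n]$, its relations are
$$[a_i[n],y_j[m]]=-\tfrac1n(q_i^n-q_i^{-n})(t^n-t^{-n})\,\delta_{ij}\delta_{n+m,0}.$$
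It acts on the graded space $\mathcal F=\mathbb C[y_i[-n]]_{i\in\hat I,\,n>0}$. The $a_i$, $i\in I$, generate the Heisenberg algebra of [FR], and $y_0$ is an extra boson commuting with them.

A monomial $m=\prod Y_i(b)^{e_i(b)}$ has *weight* $\mu\in Q$ if $\sum_be_i(b)=\langle\mu,\alpha_i^\vee\rangle$ for all $i\in\hat I$. For a *momentum* $\lambda\in\operatorname{Hom}(Q,\mathbb C^\times)$ it defines the field
$$m(z)=e^\mu(\lambda):\!\exp\Big(\sum_{i,b,n} e_i(b)\,y_i[n](bz)^{-n}\Big)\!:.$$
We write $m^{[c]}$ for $m$ with all arguments multiplied by $c$. The modes $a_j[n]$ correspond to the monomials
$$A_j(b)=Y_j(b/s_j)Y_j(bs_j)\prod_{i\ne j}\prod_{l=1}^{c_{ij}}Y_i(bq^{c_{ij}+1-2l})^{-1},$$
which are multiplicatively independent. The contraction of $Y_i(z)$ and $A_j(w)^{-1}$, in either order, is
$$\zeta_i(w/s_iz)^{\delta_{ij}}.\tag{2.2}$$

An *expression* is a finite combination of monomials whose coefficients are polynomials in the symbols $\partial^l\log Y_i(b)$, $l\geq1$, where $\partial=b\,d/db$. Expressions define fields in the same way.

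### 2.2. Screening operators.

Put
$$S_i(x)=\,:\!\exp\Big(-\sum_{n\neq0}\frac{a_i[n]x^{-n}}{t^n-t^{-n}}\Big)\!:,\qquad g_i(y)=\frac{y-q_i^{-1}}{y-q_i}.$$
The contraction of $S_i(x)Y_i(z)$ is $g_i(x/z)$, and that of $Y_i(z)S_i(x)$ is $q_i^2g_i(x/z)$.

Suppose that $e^{\alpha_i}(\lambda)=q_i^2t^{2\nu}$ with $\nu\in\mathbb Z$. The *screening operator* $\Sigma_i$ is the constant term of $\mathbf S(x)=x^\nu S_i(x)$. It is regarded as changing the momentum $\lambda$ to $\lambda'$, where $e^\mu(\lambda')=q_i^{-2\langle\mu,\alpha_i^\vee\rangle}e^\mu(\lambda)$. Inside normal ordering,
$$\mathbf S(tx)=q_i^{-2}A_i(x)\,\mathbf S(x/t).\tag{2.3}$$

For an expression $P$, let $P^{(i)}(x)$ be the result of the substitution $Y_i(b)\mapsto g_i(x/b)Y_i(b)$. The commutator of $\Sigma_i$ with $P$ is
$$\sum_{x_0\in\mathbb C^\times}\operatorname{Res}_{x=x_0}P^{(i)}(x)\,\mathbf S(x)\frac{dx}x.\tag{2.4}$$
We call $P$ *$i$-closed* if (2.4) vanishes when the $Y_j$ and $\mathbf S$ are treated as arbitrary germs of non-vanishing functions, subject only to (2.3). If the arguments and coefficients of an $i$-closed expression depend on a parameter, then its Laurent coefficients in that parameter are $i$-closed. Indeed, (2.4) is locally an integral over a fixed contour.

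Suppose that the $Y_i$-part of a monomial $m$ is $Y_i(b_1)\cdots Y_i(b_l)$, $l\ge0$. The *$i$-block* of $m$ is
$$m\sum_{J\subset\{1,\dots,l\}}\ \prod_{a\in J,\,a'\notin J}\zeta_i(b_a/b_{a'})\prod_{a\in J}A_i(s_ib_a)^{-1}.\tag{2.5}$$

**Lemma 1.** *An $i$-block is $i$-closed. More precisely, for $a\notin J$ the residue of the term $J$ at $x=q_ib_a$ cancels that of the term $J\cup\{a\}$ at $x=q_it^2b_a$. The normally ordered form of a product of two $i$-blocks is a scalar multiple of an $i$-block.*

*Proof.* The residues of $g_i^{\pm1}dy/y$ at $y=q_i^{\pm1}$ are $1-q_i^{\mp2}$, and $g_i(q_iy)/g_i(q_it^2y)=\zeta_i(y)$. With (2.1) and (2.3) this gives the cancellation. The last claim follows from (2.2). ∎

### 2.3. Integrals of motion.

An *integral of motion* is a family $\mathcal I(\lambda)$ of degree-preserving operators on $\mathcal F$, depending on $q,t$, with the following properties.

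1. Its matrix elements are Laurent polynomials in $\lambda$. There are $\delta>0$ and a polynomial $D(q,t)\neq0$ such that all their coefficients, multiplied by $D$, are holomorphic for $0<|q|<\delta$, $0<|t|<2$.
2. $\Sigma_i\,\mathcal I(\lambda)=\mathcal I(\lambda')\,\Sigma_i$ for all $i\in\hat I$ and $\nu\in\mathbb Z$.

## 3. The adjoint field.

### 3.1. The finite part.

In Sects. 3–5 and 7, $\mathfrak g$ is exceptional. Let $k\in I$ be the node adjacent to $0$; it is long. We write $s=s_0$, $\zeta=\zeta_0$, $\sigma=q_0^2$ and $\tau=t^2$, so that $s^2=\sigma\tau$. For $G_2,F_4,E_6,E_7,E_8$ respectively,
$$p=q^4t^2,\quad q^6t^4,\quad s^4,\quad s^6,\quad s^{10}.$$
We will use that $\sigma\notin\tau^{\mathbb Z}p^{\mathbb Z}$, that $\tau\notin\sigma^{\mathbb Z}p^{\mathbb Z}$, and that no non-zero power of $\sigma$ or $\tau$ lies in $p^{\mathbb Z}$. Put
$$M=\frac{Y_k(1)}{Y_0(s)Y_0(sp)},\qquad M_0=\frac{Y_k(p)Y_0(p^2/s)}{Y_k(p^2)Y_0(sp)},\qquad B=\frac{Y_0(p/s)}{Y_0(p^2s)}.$$

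**Proposition 1.** *There is an expression $T'=\sum_\beta c_\beta m_\beta+Z$, where $\beta$ runs over the roots, $m_\beta$ is a monomial of weight $\beta$, $c_\beta$ depends only on the length of $\beta$, and $Z$ has weight zero, such that:*

(i) *For each $i\in I$, $T'$ is a linear combination of $i$-blocks and their Laurent coefficients.*

(ii) *$m_\theta=M$, $c_\theta=1$ and $m_{\alpha_k}=M_0A_k(p^2/s)$. Each monomial other than $M$ is $MA_k(s)^{-1}$ times a product of factors $A_i(b)^{-1}$, $i\in I$.*

(iii) *For $\langle\beta,\theta^\vee\rangle=1,0,-1,-2$, the $Y_0$-part of $m_\beta$ is respectively*
$$Y_0(sp)^{-1},\qquad 1,\qquad Y_0(p^2/s),\qquad Y_0(p^2/s)Y_0(p^3/s).$$
*The only term of $Z$ involving $Y_0$ is $\zeta(1/p)M_0$.*

The involution $\iota:Y_i(b)\mapsto Y_i(p^3/b)^{-1}$ takes blocks to blocks. We define $m_\beta$ for $\beta>0$ and set $m_{-\beta}=\iota(m_\beta)$. For (i) it is then enough to check two things. First, each $\alpha_i$-string of positive roots other than $\alpha_i$ gives a block. Second, the block of $c_{\alpha_i}m_{\alpha_i}$ ends with $c_{\alpha_i}m_{-\alpha_i}$ and accounts for the terms of $Z$ involving $Y_i$.

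### 3.2. Proof for $E_6,E_7,E_8$.

Let $o$ be the trivalent node and $d(i)$ the distance from $i\in\hat I$ to $o$. Put $a=d(0)=h/6$, so that $p=s^{2a}$, and write $i_n=Y_i(s^{3a+n})$. For $i\in I$ and $d=d(i)$ set
$$m_{\alpha_i}=i_{-d-1}\,i_{d-1}\Big/\prod_{j\sim i}j_{\pm d},$$
with the sign $+$ exactly when the neighbor $j\in\hat I$ is closer to $o$ than $i$.

We define the other $m_\beta$, $\beta>0$, by the following rule: if the $Y_i$-part of $m_\gamma$ is $Y_i(b)^{-1}$, where $i\in I$, then $m_{\gamma+\alpha_i}=m_\gamma A_i(b/s)$. We claim that this is consistent, and that for each $j\in\hat I$ the $Y_j$-part of $m_\beta$ has exactly $|\langle\beta,\alpha_j^\vee\rangle|$ factors.

In height two, let $j\sim i$ with $d(j)=d(i)+1=d+1$. Both ways of computing $m_{\alpha_i+\alpha_j}$ give
$$i_{d-1}\,j_{-d-2}\Big/\Big(\prod_{l\sim i,\,l\ne j}l_d\prod_{l\sim j,\,l\neq i}l_{-d-1}\Big).$$

Let $\beta$ have greater height. If $\beta-\alpha_i$ and $\beta-\alpha_j$ are distinct roots, then $i,j$ are not adjacent, and the two raisings of $m_{\beta-\alpha_i-\alpha_j}$ commute. This gives consistency. For $\beta=\gamma+\alpha_i$, the number of factors needs checking only when $j\sim i$ and $\langle\gamma,\alpha_j^\vee\rangle=1$. Then $m_\gamma=m_{\gamma-\alpha_j}A_j(b)$, where $m_{\gamma-\alpha_j}$ contains no $Y_i$. So $m_\gamma$ contains $Y_j(b/s)Y_i(b)^{-1}$, and $A_i(b/s)$ cancels $Y_j(b/s)$. This proves the claim. In particular, the positive strings give blocks.

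We have $m_{\alpha_k}=M_0A_k(p^2/s)$ by definition. The roots with $\langle\beta,\theta^\vee\rangle=1$ are the weights of a minuscule module over the subalgebra with nodes $I\setminus\{k\}$. This subalgebra is $A_5$, $D_6$ or $E_7$, of Coxeter number $4a-2$. Let $j\in I$ be the neighbor of $k$. In the $q$-character of this module, the highest monomial $Y_j(b)$ corresponds to the lowest monomial $Y_j(bs^{4a-2})^{-1}$ [FM, Sect. 6]. Since $m_{\alpha_k}$ contains $Y_j(s^{4a-1})^{-1}$, the monomial $m_{\theta-\alpha_k}$ contains $Y_j(s)$. Hence $m_\theta=M$.

For $i\in I\setminus\{o\}$ and $d=d(i)$, put $Z_i=i_{-d-1}j_d/(i_{d+1}j_{-d})$. Here $j\in\hat I$ is the outer neighbor of $i$, and its factors are omitted if there is none. Write $\zeta(e^\varepsilon)=\gamma_{-1}/\varepsilon+\gamma_0+O(\varepsilon)$ and set
$$Z_o=m_{\alpha_o}\,(\gamma_{-1}\partial+2\gamma_0)A_o(b)^{-1}\Big|_{b=s^{3a}},\qquad Z=Z_o+\sum_{i\in I\setminus\{o\}}\zeta(s^{2d(i)})Z_i.$$
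The block of each $m_{\alpha_i}$ ends with $\iota(m_{\alpha_i})$. Its middle terms are as follows.

- If $d\ge2$, they are $\zeta(s^{2d})Z_i$ and $\zeta(s^{-2d})Z_l=\zeta(s^{2d-2})Z_l$, where $l$ is the inner neighbor of $i$.
- If $i=o$, their sum is $Z_o$, in the limit $b_1=b_2$ of (2.5).
- If $d=1$, replace $i_0$ by $Y_i(e^\varepsilon s^{3a})$ and take the constant term in $\varepsilon$. We get $\zeta(s^2)Z_i$ and $(\gamma_{-1}\partial\log i_0+\gamma_0)\,o_{-1}/o_1$. The latter differs from $Z_o$ by an expression not involving $Y_i$.

This proves (i). Parts (ii) and (iii) follow from the construction. ∎

### 3.3. Proof for $G_2$ and $F_4$.

Now write $i_{m,n}=Y_i(q^mt^n)$. We number the nodes along the diagram starting from $k=1$, and denote a root by its coordinates. The factors $Y_0$ are prescribed by (ii) and (iii) and are omitted. Everything after a slash is in the denominator. We take $c_\beta=1$ for long roots and $c_\beta=\kappa$ for short roots.

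For $G_2$, put $\kappa=\zeta_2(q^2)\zeta_2(q^4)$ and
$$\begin{array}{ll|ll}
23&1_{0,0}&11&1_{4,2}2_{1,1}/2_{5,3}2_{7,3}\\
13&2_{1,1}2_{3,1}2_{5,1}/1_{6,2}&10&1_{2,2}1_{4,2}/2_{3,3}2_{5,3}2_{7,3}\\
12&2_{1,1}2_{3,1}/2_{7,3}&01&2_{1,1}2_{9,3}/1_{10,4}
\end{array}$$
$$Z=\zeta(1/p)M_0+\zeta(q^2)\frac{1_{2,2}2_{9,3}}{1_{10,4}2_{3,3}}+\kappa\zeta_2(q^8t^2)\frac{2_{1,1}}{2_{11,5}}.$$

For $F_4$, put $\kappa=\zeta_3(q^2)$ and
$$\begin{array}{ll|ll}
2342&1_{0,0}&1110&1_{6,4}3_{5,4}/3_{9,6}4_{6,5}\\
1342&2_{2,1}/1_{4,2}&1100&1_{6,4}2_{6,5}/3_{7,6}3_{9,6}\\
1242&3_{3,2}3_{5,2}/2_{6,3}&1000&1_{6,4}1_{8,6}/2_{10,7}\\
1232&3_{3,2}4_{6,3}/3_{7,4}&0122&4_{4,3}4_{6,3}/1_{10,6}\\
1231&3_{3,2}/4_{8,5}&0121&3_{7,4}4_{4,3}/1_{10,6}4_{8,5}\\
1222&2_{4,3}4_{4,3}4_{6,3}/3_{5,4}3_{7,4}&0120&3_{5,4}3_{7,4}/1_{10,6}4_{6,5}4_{8,5}\\
1221&2_{4,3}4_{4,3}/3_{5,4}4_{8,5}&0111&2_{8,5}4_{4,3}/1_{10,6}3_{9,6}\\
1220&2_{4,3}/4_{6,5}4_{8,5}&0110&2_{8,5}3_{5,4}/1_{10,6}3_{9,6}4_{6,5}\\
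1122&1_{6,4}4_{4,3}4_{6,3}/2_{8,5}&0100&2_{6,5}2_{8,5}/1_{10,6}3_{7,6}3_{9,6}\\
1121&1_{6,4}3_{7,4}4_{4,3}/2_{8,5}4_{8,5}&0011&3_{11,6}4_{4,3}/2_{12,7}\\
1120&1_{6,4}3_{5,4}3_{7,4}/2_{8,5}4_{6,5}4_{8,5}&0010&3_{5,4}3_{11,6}/2_{12,7}4_{6,5}\\
1111&1_{6,4}4_{4,3}/3_{9,6}&0001&4_{4,3}4_{12,7}/3_{13,8}
\end{array}$$
$$\begin{aligned}Z={}&\zeta(1/p)M_0+\zeta(q^{-2})\frac{1_{8,6}2_{8,5}}{1_{10,6}2_{10,7}}+\zeta(q^2)\frac{2_{6,5}3_{11,6}}{2_{12,7}3_{7,6}}\\&+\kappa\zeta_3(q^6t^2)\frac{3_{5,4}4_{12,7}}{3_{13,8}4_{6,5}}+\kappa\zeta_3(q^8t^4)\frac{4_{4,3}}{4_{14,9}}.\end{aligned}$$

One reads off the tables that each step down a positive $\alpha_i$-string is multiplication by $A_i(s_ib)^{-1}$, where $Y_i(b)$ is the factor in the numerator with the highest power of $q$. A string with more than two terms occurs only for short $i$, and starts with the $Y_i$-part $Y_i(b)Y_i(bq^2)\cdots Y_i(bq^{2r-2})$. Since $\zeta_i(q^{-2})=0$, its block has coefficients $1,\kappa,1$ or $1,\kappa,\kappa,1$, as required.

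The block of $c_{\alpha_i}m_{\alpha_i}$ ends with $c_{\alpha_i}\iota(m_{\alpha_i})$, and its middle terms are the $i$th and $(i+1)$st terms of $Z$. The coefficients agree by (2.1) and the identity $\zeta(y)=\prod_{l=0}^{r-1}\zeta_j(q^{2l}y)$ for short $j$. Parts (ii) and (iii) are visible from the tables. ∎

### 3.4. The affine screening operator.

Define
$$T=T'+\zeta(p)B.$$
It is $i$-closed for all $i\in I$. By (iii), the poles of $S_0(x)T(z)$ are simple and lie in $x\in zt^{\pm1}p^{\mathbb Z}$.

**Proposition 2.** *Let $X(z)$ be the sum of the residues of $x^\nu S_0(x)T(z)\,dx/x$ at $x\in ztp^{\mathbb Z}$. Then the sum of the residues at $x\in zt^{-1}p^{\mathbb Z}$ is $-X(pz)$.*

*Proof.* We have $\iota(M_0)=M_0$ and
$$M_0A_0(p^2)^{-1}=M^{[p]},\qquad B=M^{[p]}A_0(p).\tag{3.1}$$
Hence $m_{-\alpha_k}=M_0A_k(sp)^{-1}$, and the equality
$$m_{\beta-\theta}A_0(p^2)^{-1}=m_\beta^{[p]}$$
holds for $\beta=\theta-\alpha_k$. Every root with $\langle\beta,\theta^\vee\rangle=1$ is reached from this one along $\alpha_i$-strings with $i\in I\setminus\{k\}$. The steps depend only on the $Y_i$-parts, so the equality holds for all these roots. Thus $m_{\beta-\theta}+m_\beta^{[p]}$ is a $0$-block. The $0$-block of $m_{-\theta}=\iota(M)$ is
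$$m_{-\theta}+\zeta(1/p)M_0^{[p]}+\zeta(p)B^{[p]}+M^{[p^2]}.$$
These blocks and their shifts contain all terms of $\sum_jT^{[p^j]}$ which involve $Y_0$. In each of them, one lowering leads from $T^{[p^j]}$ to $T^{[p^{j+1}]}$. Now apply Lemma 1. ∎

## 4. Construction of the hamiltonians.

### 4.1. Contractions.

Put $y=w/z$ and let $f(y)$ be the contraction of $M(z)M(w)$. The factors $A_k(b)^{-1}$ in a monomial of $T'$ are determined by its $Y_0$-part. So by (iii) their arguments are distinct and lie in
$$\{s,\ sp,\ p^2/s,\ p^3/s\}.\tag{4.1}$$
For $M_0$ they are $s$ and $p^2/s$. From (2.2) and (3.1) we get $f(py)/f(y)=\zeta(y)/\zeta(py/s^2)$, so
$$f(y)=\prod_{l\ge0}\frac{\zeta(p^{l+1}y/s^2)}{\zeta(p^ly)}.$$

The contraction of any two monomials of $T$ is $f(y)$ times a rational function, which is unchanged when the two fields are interchanged. By (2.2) and (3.1), this function is
$$\zeta(y)\zeta(1/y)\ \text{ for $B$ and any monomial of $T'$},\qquad \zeta(py)\zeta(p/y)\ \text{ for $B$ and $B$}.\tag{4.2}$$

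### 4.2. Poles of the operator product.

We call $m$ and $n$ the $q$-degree and the $t$-degree of $b=q^mt^n$. A monomial is *right-negative* if it contains some $Y_i$ with $i\in I$, and all such factors of maximal $t$-degree have negative exponents. Products of right-negative monomials are right-negative. So by (ii), every monomial of $T'$ except $M$ is right-negative.

**Lemma 2.** *Let $P\neq0$ be $i$-closed for all $i\in I$. Suppose that its monomials have arguments in $q^{\mathbb Z}t^{\mathbb Z}$ and differ by products of the $A_i(b)^{\pm1}$, $i\in I$. Then some monomial of $P$ is not right-negative.*

*Proof.* Relative to a fixed monomial, let $v(l)$ be the total exponent of the factors $A_i(b)^{-1}$ with $b$ of $q$-degree $l$. Choose a monomial $n_0$ of $P$ for which $v$ is lexicographically minimal, smaller $l$ being compared first.

Suppose that $n_0$ is right-negative. Then for some $i$ and $e$ it contains a negative power of $Y_i$ in $t$-degree $e$, and no positive power of $Y_i$ in $t$-degree $\ge e$. We construct infinitely many monomials $n_0,n_1,\dots$ of $P$ with this property.

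Given $n_j$, take its factor $Y_i(b_j)^{-1}$ of $t$-degree $e$ and least $q$-degree. Then $n_j^{(i)}(x)$ has a pole at $x_j=b_j/q_i$, since $Y_i(b_j/q_i^2)$ does not occur. The pole persists if $n_j$ has a polynomial coefficient, as one sees from the top degree part of that polynomial. By (2.3), its contribution to (2.4) can be cancelled only by a monomial
$$n_j\prod_{l=1}^LA_i(x_jt^{1-2l})\qquad\text{or}\qquad n_j\prod_{l=1}^LA_i(x_jt^{2l-1})^{-1},\qquad L\ge1.$$
By induction, $n_j/n_0$ involves only factors $A_i^{-1}$ of $q$-degree greater than that of $x_j$. So the first alternative contradicts the choice of $n_0$. The second gives $n_{j+1}$, which contains $Y_i(b_j/q_i^2)^{-1}$. Thus the $q$-degrees of the $x_j$ strictly decrease. This is impossible, since $P$ is finite. ∎

Let $U_n$ be the normally ordered form of $T'(z_1)\cdots T'(z_n)/\prod_{a<b}f(z_b/z_a)$. It is symmetric, has rational coefficients, and is $i$-closed for $i\in I$ by Lemma 1.

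**Proposition 3.** *The poles of $U_2$ are simple and lie at $y^{\pm1}\in\{s^2,s^2p,p^2,p^3\}$. The residue of $U_3$ at $z_1=s^2z_3$ vanishes at $z_2=\sigma z_3$.*

*Proof.* Let $y=c$ be a pole. Then $c\in q^{\mathbb Z}t^{\mathbb Z}$, and by symmetry we may assume that its $t$-degree is non-negative. By Lemma 2, the leading Laurent coefficient contains a monomial $m\,m'^{[c]}$ which is not right-negative. This forces $m'=M$.

The rational factor for the pair $(m,M)$ is $\prod_b\zeta(b/sy)$, over the factors $A_k(b)^{-1}$ of $m$. This also holds for $Z_o$, since $o\ne k$. Its poles are $y=b/s$ and $y=bs$. Since $mM^{[c]}$ is not right-negative, the $t$-degree of $c$ is at least that of each $bs$. Hence $c=bs$ with $b$ in (4.1), and the pole is simple.

For the second claim put $z_3=1$. The only monomial of the residue of $U_2$ at $s^2$ which is not right-negative is $n=MA_k(s)^{-1}M^{[s^2]}$. Its factors $Y_i$, $i\in I$, have $t$-degree $1$, while negative factors $Y_i$, $i\in I$, in $T'$ have $t$-degree at least $2$. Therefore at $z_2=\sigma$ the only monomial in the residue of $U_3$ which is not right-negative is $nM^{[\sigma]}$. Its coefficient is proportional to $\zeta(1/z_2)$, which vanishes at $\sigma$. By Lemma 2, the leading Laurent coefficient at $z_2=\sigma$ has positive order. ∎

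### 4.3. The integrals.

With $\Theta(y)=(y;p)_\infty(p/y;p)_\infty$, put
$$K(y)=\frac{\Theta(1/y)\,\Theta(\sigma\tau/y)}{\Theta(\sigma/y)\,\Theta(\tau/y)}=K(py).$$
Then
$$\Delta(y):=f(y)K(y)=\prod_{l\ge0}\frac1{\zeta(p^ly)\,\zeta(p^l/y)}.$$
Consider
$$\mathbf T(z_1,\dots,z_n)=T(z_1)\cdots T(z_n)\prod_{a<b}K(z_b/z_a).$$
Analytic statements about such operators refer to their matrix elements. We write $p^{\ge l}=\{p^l,p^{l+1},\dots\}$.

**Proposition 4.** *$\mathbf T$ is symmetric and meromorphic on $(\mathbb C^\times)^n$. Its poles are simple and lie at $z_a/z_b\in\sigma p^{\ge0}\cup\tau p^{\ge0}$. Moreover,*
$$(1-\tau z_2/z_1)(1-\sigma z_3/z_2)\,\mathbf T=0\qquad\text{at}\quad z_1=\tau z_2=\sigma\tau z_3.\tag{4.3}$$

*Proof.* Expand $T=T'+\zeta(p)B$. For $n=2$, the poles in Proposition 3 are cancelled by zeros of $\Delta$, and the factors (4.2) merely remove factors of $\Delta$.

For $n=3$, relation (4.3) holds for $T'T'T'$ by Proposition 3, and for $BBB$ because of the zero at $z_1=s^2z_3$. For a mixed product, one of the two poles is absent by (4.2).

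For larger $n$, use the symmetry to place the two or three fields in question next to each other, and expand in the remaining variables. ∎

We can now define, using the normalized Haar measure on the torus,
$$I_n=\oint_{|z_1|=\dots=|z_n|=1}\mathbf T(z_1,\dots,z_n).$$

**Lemma 3.** *$I_n$ satisfies condition 1 of Sect. 2.3.*

*Proof.* Consider the term with $j$ fields $T'$ and $n-j$ fields $B$. Its integrand is $W(z_1,\dots,z_j)\,W(z_{j+1},\dots,z_n)\,\varphi(z)$, where
$$W=\prod_{a\ne b}\frac{1-z_a/z_b}{1-\tau z_a/z_b}$$
and $\varphi$ has poles only at $z_a/z_b\in\sigma p^{\ge0}\cup\tau p^{\ge1}$.

By (3.1), the $l$th mode of $M$, multiplied by $1-p^l$, is a combination of the $a_i[l]$ with Laurent polynomial coefficients. So, after the denominators of the coefficients of $T$ are cleared, $\varphi$ is holomorphic in $(q,t)$ for $0<|q|<\delta$, $0<|t|<2$. Its Fourier coefficient at $z^{\mathbf m}$ is locally uniformly $O(\varepsilon^{|\mathbf m|})$, where $\varepsilon\to0$ as $\delta\to0$.

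By Cauchy's formula, $W=\tau^{-j(j-1)/2}(1-\tau)^j\det[(1-\tau z_a/z_b)^{-1}]$. A cycle of length $l$ in this determinant has Fourier coefficients $0$ or $\tau^{e}/(1-\tau^l)$, with $0\le e\le n|\mathbf m|$. Hence, for small $\delta$, the Fourier series for $I_n$ converges in the whole domain after multiplication by $\prod_{l\le n}(1-\tau^l)^n$. ∎

## 5. Conservation of the hamiltonians.

**Theorem 1.** *The operators $I_n$ are integrals of motion.*

It remains to prove that they commute with $\Sigma_0$. By analyticity we may assume $|p|<|\tau|^n$.

### 5.1. The commutator.

Put $G(x)=x^\nu S_0(x)\mathbf T$. It is rational in $x$, with simple poles at finitely many points of the sets $z_at^{\pm1}p^{\mathbb Z}$. The coefficients of its numerator are combinations of matrix elements of $\mathbf T$. So they have only the poles listed in Proposition 4, and satisfy (4.3).

Let $\Phi(z_1;z_2,\dots,z_n)$ be the sum of the residues of $G\,dx/x$ at $x\in z_1tp^{\mathbb Z}$. It is symmetric in $z_2,\dots,z_n$. By Proposition 2 and the periodicity of $K$, the residues at $x\in z_1t^{-1}p^{\mathbb Z}$ add up to $-\Phi(pz_1;z_2,\dots,z_n)$. Thus
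$$[\Sigma_0,\mathbf T]=\sum_a\big(\Phi(z_a;\hat z_a)-\Phi(pz_a;\hat z_a)\big),\tag{5.1}$$
where $\hat z_a$ denotes the other variables.

**Lemma 4.** *The poles of $\Phi(\xi;w_1,\dots,w_{n-1})$ are simple and lie at*
$$w_a/w_b\in\sigma p^{\ge0}\cup\tau p^{\ge0},\qquad \xi/w_a\in\sigma p^{\ge1}\cup\tau p^{\ge0},\qquad w_a/\xi\in\sigma p^{\ge0}\cup\tau p^{\ge-1}.$$

*Proof.* A residue of $G$ can be singular only at a pole of $\mathbf T$ or where two poles in $x$ collide. We have two descriptions of $\Phi(\xi;w)$. In the first, $z_1=\xi$, and collisions occur at $\xi/w_a\in p^{\mathbb Z}\cup\tau^{-1}p^{\mathbb Z}$. In the second, $z_1=\xi/p$, and collisions occur at $\xi/w_a\in p^{\mathbb Z}\cup\tau p^{\mathbb Z}$. Comparing them gives the lemma, apart from finitely many possible poles at $\xi/w_a\in p^{\mathbb Z}$.

Let $J$ be the finite set of $j$ such that $\xi/w_a=p^j$ is a pole. Near a generic point of $z_1/z_2=p^j$, the poles $x\in\bigcup_az_atp^{\mathbb Z}$ stay away from the poles $x\in\bigcup_az_at^{-1}p^{\mathbb Z}$. Hence $\sum_a\Phi(z_a;\hat z_a)$ and $\sum_a\Phi(pz_a;\hat z_a)$ are integrals of $G$ over fixed contours, and each is regular there. Only the terms $a=1,2$ can be singular. So the first sum shows that $J$ is stable under $j\mapsto-j$, and the second that it is stable under $j\mapsto2-j$. Then $J$ is stable under $j\mapsto j+2$, and is therefore empty. ∎

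### 5.2. Strings.

Shifting the contour in (5.1) crosses some of the poles involving $\tau$. To handle their residues, take $1\le j\le l\le n$ and let $\Psi_{l,j}$ be the restriction of
$$\prod_{i<l}(1-\tau\xi_{i+1}/\xi_i)\cdot\Phi(\xi_j;\ \xi_1/p,\dots,\xi_{j-1}/p,\ \xi_{j+1},\dots,\xi_l,\ w_1,\dots,w_{n-l})$$
to the locus $\xi_i=\tau^{1-i}\xi_1$. It is well defined by Lemma 4. On this locus we use the notation $\xi_i$ for all $i\in\mathbb Z$.

**Lemma 5.** *$\Psi_l=\Psi_{l,j}$ does not depend on $j$. As a function of $w_a$, its only possible poles in $|\xi_l|\le|w_a|\le|\xi_1/p|$, apart from those at $w_a/w_b=\mathrm{const}$, are simple poles at $w_a=\xi_{l+1}$ and $w_a=\xi_0/p$.*

*Proof.* Evaluate (5.1) at $(\xi_1/p,\dots,\xi_j/p,\xi_{j+1},\dots,\xi_l,w)$, where $j<l$. Multiply by the same product and restrict to the locus. The left side has no pole at $\xi_j=\tau\xi_{j+1}$, so it gives zero. By Lemma 4, only two terms on the right can have this pole, and they give $\Psi_{l,j+1}-\Psi_{l,j}$.

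Lemma 4, applied with $j=1$ and with $j=l$, shows that the poles in the annulus belong to both of the sets
$$\{\xi_{l+1},\ \xi_0/p,\ \xi_l\}\cup\{\xi_i/\sigma\}_{1<i\le l},\qquad \{\xi_{l+1},\ \xi_0/p,\ \xi_1/p\}\cup\{\sigma\xi_i/p\}_{1\le i<l}.$$
Only the first two points are common, unless $p\in\sigma^2\tau^{\mathbb Z}$. This happens only for $E_6$, where $p=\sigma^2\tau^2$ and the further common points are $\xi_i/\sigma$ with $i\ge3$. In $\Psi_{l,1}$ each of these comes from a single simple pole of $\Phi$. It is removed by (4.3), applied to the variables $\xi_{i-1},\xi_i,w_a$. ∎

*Proof of Theorem 1.* Keep the $w_a$ on the unit circle. Let $D_l$ be the integral of $\Psi_l$ with $|\xi_l|=1$ minus its integral with $|\xi_1|=|p|$. By (5.1), $[\Sigma_0,I_n]=nD_1$.

Compute $D_l$ by residues in $\xi_1$, using Lemma 5. The residue at $\xi_{l+1}=w_a$ is $\Psi_{l+1}$, with the last member of the string equal to $w_a$. The residue at $\xi_0=pw_a$ is $-\Psi_{l+1}$, with the first member equal to $pw_a$. Hence $D_l=(n-l)D_{l+1}$. Finally $D_n=0$, since $\Psi_n$ has no poles in $\mathbb C^\times$. So $D_1=0$. ∎

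## 6. Commutativity.

In this section $\mathfrak g$ is any simple Lie algebra of rank at least two. We write $w_i$, $i\in\hat I$, for the simple reflections. They act on momenta through the finite Weyl group.

**Theorem 2.** *Any two integrals of motion commute. For generic $q,t,\lambda$, all integrals of motion are diagonal in one basis of $\mathcal F$. In particular, $[I_m,I_n]=0$.*

### 6.1. Reflection operators.

Fix $i\in\hat I$ and put $u=e^{\alpha_i}(\lambda)$. Consider
$$V_u(z)=u^{1/2}\Lambda(z)+u^{-1/2}:\!\Lambda(s_i^2z)^{-1}\!:,\qquad \Lambda(z)=\,:\!\exp\sum_{n\neq0}\frac{a_i[n]z^{-n}}{s_i^n+s_i^{-n}}\!:.$$
This field acts on the first factor of $\mathcal F=\mathbb C[a_i[-n]]\otimes\mathbb C[y_j[-n]]_{j\ne i}$. It commutes with $\Sigma_i$, by the computation of Lemma 1. By [SKAO], its modes satisfy the relations of the deformed Virasoro algebra, the vector $1$ has highest weight $u^{1/2}+u^{-1/2}$, and Verma modules are spanned by ordered monomials in the negative modes.

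At $t=1$ the negative modes act as multiplication by polynomials, with linear terms proportional to $(u-q_i^{2n})a_i[-n]$. So the ordered monomials applied to $1$ form a basis at $t=1$, and hence generically. The first factor of $\mathcal F$ is then a Verma module.

It follows that there is a unique operator $R_i(\lambda)$ on that factor with $R_i1=1$ and $R_iV_u=V_{1/u}R_i$. It is rational in $q,t,u$. At $t=1$ it is a ring automorphism of $\mathcal F$. It fixes the $y_j[-n]$, $j\neq i$, and its linear part is
$$a_i[-n]\mapsto\frac{1-uq_i^{2n}}{u-q_i^{2n}}\,a_i[-n].\tag{6.1}$$

**Proposition 5.** *Every integral of motion satisfies $R_i(\lambda)\,\mathcal I(\lambda)=\mathcal I(w_i\lambda)\,R_i(\lambda)$.*

*Proof.* Fix a degree $\ell$. Restrict to the curve $q=t^{-m}$, where $m$ is a large integer, and put $\eta=md_i$. If $u=q_i^{2N}$, then $N$ screening operators can be composed, with exponents $\nu_j=\eta(2j-N-1)$, $j=1,\dots,N$. The composition $\Sigma_i^N$ preserves the degree and changes $\lambda$ to $w_i\lambda$.

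On this curve, the contraction of $S_i(x)S_i(x')$ is a polynomial in $x'/x$, equal to $(1-x'/x)^{2\eta}$ at $t=1$. So $\Sigma_i^N1$ is a Laurent polynomial in $t$, whose value at $t=1$ is
$$\pm\oint\prod_{a<b}|x_a-x_b|^{2\eta}\ne0.$$
Exclude finitely many $m$ and, for each remaining $m$, finitely many $N$, so that the ordered monomials still form a basis in degree $\ell$. Then $\Sigma_i^N$ is a non-zero multiple of $R_i$ in that degree.

The required identity thus holds for infinitely many values of $u$. Being rational in $\lambda$, it holds for all $\lambda$ on each of these curves. After clearing denominators it is holomorphic in $0<|q|<\delta$, $0<|t|<2$. For fixed $q$, the points $t=q^{-1/m}$ accumulate at $1$. Hence the identity holds everywhere. ∎

### 6.2. The translation operator.

Let $w=w_{i_l}\cdots w_{i_1}$ be a reduced expression for the translation by $\theta^\vee$ in the affine Weyl group. It acts trivially on momenta. By Proposition 5, every integral of motion commutes with
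$$R=R_{i_l}(w_{i_{l-1}}\cdots w_{i_1}\lambda)\cdots R_{i_1}(\lambda).$$
So Theorem 2 follows from the next statement.

**Proposition 6.** *For generic $q,t,\lambda$, the operator $R$ has simple spectrum in each degree.*

*Proof.* It suffices to treat $t=1$. Let $L_n$ be the linear part of $R$ on the span of the $y_j[-n]$, $j\in\hat I$. The eigenvalues of $R$ in degree $\ell$ are the monomials of that degree in the eigenvalues of $L_1,\dots,L_\ell$. We prove that the latter, listed with multiplicities, are multiplicatively independent.

The $a$th factor of $R$ has $u=e^{\beta_a}(\lambda)$, where $\beta_a=w_{i_1}\cdots w_{i_{a-1}}\alpha_{i_a}$ is regarded as a finite root. Since $w$ is a translation, the numbers $\langle\beta_a,\theta^\vee\rangle$ are non-zero and of one sign. So no two of the $\beta_a$ are opposite. The sum of the $\beta_a$ with $i_a=j$ is the finite part of $\Lambda_j-w^{-1}\Lambda_j$, where $\Lambda_j$ is the affine fundamental weight. It is therefore $n_j\theta$ with $n_j\neq0$. We need two facts.

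(a) *As $q\to0$, the eigenvalues of $L_n$ tend to $e^{-n_j\theta}(\lambda)$, $j\in\hat I$.* Let $\rho$ be the multiplier in (6.1). The linear part of $R_i$ sends $a_j$ to $a_j+(\rho-1)(C_{ij}/C_{ii})a_i$. In the basis $q_j^na_j[-n]$ its off-diagonal entries tend to zero, and $\rho\to1/u$.

(b) *At a generic point of the hypersurface $e^{\beta_a}(\lambda)=q_{i_a}^{-2n}$, the matrix $L_n$ is regular and $0$ is a simple root of its characteristic polynomial.* Restrict to this irreducible hypersurface and then put $q=1$. The factors with root $\beta_a$ become $(1+w_i)/2$, and the others become $w_i$, acting on the span of the affine simple roots. Their product fixes the imaginary root. On the quotient it is the orthogonal projection along $\beta_a$. So its characteristic polynomial is $X(X-1)^{|I|}$.

Now fix generic $q$ and $\lambda_0$, and put $\lambda=\lambda_0\chi(x)$, where $\chi$ is a regular cocharacter and $x\in\mathbb C^\times$. The eigenvalues of $L_1,\dots,L_\ell$ are meromorphic functions on a compact Riemann surface covering the $x$-line. By (a), none of them is constant. So each eigenvalue $\mu$ of $L_n$ has a zero.

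By (6.1), $L_n^{-1}$ is regular at $x=0,\infty$ and away from the hypersurfaces in (b). The zero of $\mu$ therefore lies over one of them. By (b) and genericity, all other eigenvalues of $L_1,\dots,L_\ell$ are finite and non-zero there. Hence $\mu$ has exponent zero in any multiplicative relation. ∎

## 7. Algebraic independence.

Let $\mathfrak g$ be exceptional again. Define the hamiltonians $H_n$ by
$$\sum_{n>0}H_nu^n=\log\Big(1+\sum_{n>0}\frac{I_n}{n!}u^n\Big).$$
Let $\mathcal N$ be the set of all positive integers for $G_2$ and $F_4$, and of those not divisible by $h/6$ for $E_6,E_7,E_8$.

**Theorem 3.** *For generic $q,t$, the operators $H_n$, $n\in\mathcal N$, satisfy no polynomial relation with coefficients independent of $\lambda$.*

*Proof.* The coefficient of $e^{n\theta}(\lambda)$ in $I_n/n!$ is
$$J_n=\frac1{n!}\oint:\!M(z_1)\cdots M(z_n)\!:\prod_{a<b}\Delta(z_b/z_a),$$
with the zero modes omitted. Write $J(u)=\sum J_nu^n=\exp\sum P_nu^n$. By taking the top degree part of a relation, it suffices to prove linear independence of the products $P_\pi$, where $\pi$ runs over the partitions of a fixed $n$ with parts in $\mathcal N$.

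The degree $n$ part of $J(u_1)\cdots J(u_n)$ is given by the integrand of $J_n$ multiplied by
$$F(z;u)=\sum_{c:\{1,\dots,n\}\to\{1,\dots,n\}}\ \prod_au_{c(a)}\prod_{c(a)<c(b)}K(z_b/z_a)^{-1},$$
each term being integrated over radially ordered contours.

A linear relation between such operators implies the same relation between their kernels. Indeed, the coefficients of $:\!M(z_1)\cdots M(z_n)\!:$ in the oscillators span all symmetric Laurent polynomials. For those divisible by a fixed polynomial which removes the poles of $f$ in the closed unit disc, all contours can be moved to the unit torus, and these test functions determine the kernel.

Expand $F=\sum_\pi F_\pi(z)\,\mathsf p_\pi(u)$ in power sums. Then $F_\pi$ is the kernel of a non-zero multiple of $P_\pi$. We must show that the $F_\pi$ with parts in $\mathcal N$ are linearly independent, and it is enough to do so in a limit.

Put $q=e^{-\varepsilon h_1}$ and $t=e^{-\varepsilon h_2}$, with $h_1,h_2>0$ and $h_1/h_2$ irrational. Write $\bar y=\exp(2\pi i\log y/\log p)$, and let $\varepsilon\to0$ with the $\bar z_a$ fixed. By the modular transformation of $\Theta$,
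$$K(z_b/z_a)^{-1}\to\bar\zeta(\bar z_a/\bar z_b),\qquad \bar\zeta(X)=\frac{(1-\bar\sigma X)(1-\bar\tau X)}{(1-X)(1-\omega X)},\qquad\omega=\bar\sigma\bar\tau.$$
Here $\bar\sigma$ is not a root of unity, $\omega\notin\bar\sigma^{\mathbb Z}$, and $\omega^m\neq1$ exactly for $m\in\mathcal N$.

Given a partition $\mu$ of $n$, arrange the $\bar z_a$ in geometric progressions of ratio $\bar\sigma$ and lengths $\mu_1,\mu_2,\dots$. Then move the progressions infinitely far apart. Factors between different progressions tend to $1$. Within one progression only weakly decreasing $c$ contribute, since $\bar\zeta(1/\bar\sigma)=0$. Put $v_m=\prod_{1\le b<a\le m}\bar\zeta(\bar\sigma^{a-b})$. Then $F$ becomes $\prod_jv_{\mu_j}G_{\mu_j}(u)$, where
$$\sum_mG_m(u)x^m=\prod_{j=1}^n\sum_m\frac{(xu_j)^m}{v_m}=\exp\sum_{m>0}\frac{1-\omega^m}{1-\bar\sigma^m}\Big(\frac{1-\bar\sigma}{1-\omega}\Big)^m\frac{\mathsf p_m(u)x^m}m.$$
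The last equality is the $q$-binomial theorem. Thus the products $\prod_jG_{\mu_j}$ span all $\mathsf p_\pi$ with parts in $\mathcal N$. So suitable combinations of these specializations are dual to the corresponding $F_\pi$, which proves their independence. ∎

*Remark.* The hierarchies of [F] likewise omit the degrees divisible by one integer. It remains to decide whether the omitted $H_n$ in type $E$ give further independent hamiltonians, and to describe the joint spectrum.
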